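\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbf A}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}
\def\fp{{\mathfrak p}}
\def\bp{{\mathbf p}}
\def\QFT{\Q_{\scriptscriptstyle FT}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diag}{diag}

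\begin{document}

\title[Integrality of $L$-values for elliptic curves]
{Integrality of $L$-values for elliptic curves over solvable CM fields and in a false Tate curve tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication, $K$ a CM
field with solvable normal closure, and $\chi$ any character of $K$ of finite
order. We prove that $L(E/K,\chi,1)$, normalised by its Gauss sum and the N\'eron
periods of $E$, is algebraic. We also prove that it is integral at every prime
$\ell$ outside a finite set depending only on $E$, provided that $\ell$ divides
neither the discriminant nor a ramification index of the normal closure of $K^+$.
The prime may be supersingular and may divide the conductor of $\chi$. In
particular, only finitely many primes occur in the denominators of the twisted
$L$-values, and of the Birch--Swinnerton-Dyer quotients, in a whole false Tate
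curve tower.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ and $\rho$ an Artin representation. The
Birch--Swinnerton-Dyer conjecture and non-commutative Iwasawa theory \cite{CFKSV}
lead to two expectations about the number
$$
 \cL(E,\rho)=\frac{L(E,\rho,1)\,\epsilon(\rho^*)}
 {\Omega_+(E)^{\dim\rho^+}|\Omega_-(E)|^{\dim\rho^-}} .
$$
It should be algebraic. Since it is meant to measure a Tate--Shafarevich group,
it should also be very nearly integral. Bouganis and Dokchitser \cite{BD} proved
the first statement for the representations of the false Tate curve extension
$$
 \QFT=\bigcup_{n\ge1}\Q(\mu_{p^n},\sqrt[p^n]{m}),
$$
with $p$ an odd prime and $m>1$ not a $p$-th power. Their argument introduces an
unknown rational number at each layer, and so leaves open whether new primes keep
entering the denominators as one goes up the tower.

Here we address the second expectation. Suppose that $E$ has no complex
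multiplication. We attach to $E$ a finite set of primes $S(E)$ and prove the
following (Theorem \ref{thmMAIN}). Let $K$ be a CM field, and assume that the
normal closure $M$ of its real subfield is solvable. If $\rho$ is induced from any
character of $K$ of finite order, then $\cL(E,\rho)$ is algebraic, and it is
integral at each prime $\ell\notin S(E)$ that is unramified in $M$ and divides no
ramification index of $M/\Q$. It follows (Corollary \ref{corFT}) that
$$
 \frac{L(E/F,1)\sqrt{|\Delta_F|}}{\Omega_+(E)^{r_1+r_2}|\Omega_-(E)|^{r_2}}
 \in\Z\Bigl[\frac1{c_E\,p(p-1)}\Bigr]
$$
for every number field $F\subset\QFT$. Here $(r_1,r_2)$ is the signature of $F$,
and $c_E$ is the product of the primes in $S(E)$.

For Dirichlet characters, integrality comes from modular symbols, and Wiersema and
Wuthrich \cite{WW} have sharp results. For non-abelian $\rho$ there are the
computations of \cite{DD}, and the question is raised by Dokchitser, Evans and
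Wiersema \cite{DEW}. Automorphic methods give integrality with respect to a period
attached to the base change of $E$ (see \cite{Hid,DW}), and the difficulty is to
compare that period with $\Omega_\pm(E)$. This is easiest when the real field is
$\Q$, as in the first layer for $p=3$ studied in \cite{Bou}. Integral period
relations for quadratic base change are the subject of \cite{Hid2,TU}. We are not
aware of a published result that controls the denominators throughout a false Tate
curve tower.

Our proof does not compare the periods over $K$ directly. The automorphic methods
bound the denominator by the order of an adjoint Selmer group. We construct cyclic
extensions $B_r/\Q$ of degree $\ell^r$ for which this Selmer group over $MB_r$ has
length only $O(r)$. On the other hand, a denominator over $K$ would force a
denominator over $KB_r$ whose valuation is $\ell^r$ times as large. Letting $r$
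grow shows that there is none.

The result falls short of the full expectation. The Birch--Swinnerton-Dyer
conjecture suggests that the conditions relating $\ell$ to $M$ are unnecessary,
and we have not removed them. In particular, we prove nothing at the prime
$\ell=p$ in the false Tate curve tower.

\section{Notation and background results}

\subsection{Fields, Artin representations and $L$-values}

Our conventions for $L$-functions, for the periods $\Omega_\pm=\Omega_\pm(E)$ and
for $\epsilon$-factors are those of \cite{BD}. Thus $|\epsilon(\rho)|^2$ is the
conductor $N(\rho)$, and $\cL(E,\rho)$ is $\pm N(\rho)$ times the number called
$R(E,\rho)$ there. It is multiplicative in $\rho$. For a character $\chi$ of a
number field $K$ we have, up to a root of unity,
\begin{equation}\label{eqEps}
 \epsilon(\Ind\chi^{-1})=\sqrt{|\Delta_K|}\prod_w g_w(\chi),\qquad
 g_w(\chi)=\sum_{u\in(\cO_w/\fp_w^{f})^\times}\chi_w(u)\Psi_w(u\varpi_w^{-f}).
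\end{equation}
Here $w$ runs over the ramified places of $\chi$, the ideal $\fp_w^f$ is the
conductor of $\chi_w$, and $\Psi_w$ is an additive character of conductor $\cO_w$.
The Gauss sum $g_w(\chi)$ is a unit away from the residue characteristic of $w$.

A number field is \emph{solvable} if its normal closure over $\Q$ is. We write
$L(\Ad/K,\xi,s)$ for the adjoint $L$-function of $E/K$ twisted by $\xi$, with
centre $s=\frac12$, and we omit $\xi$ when it is trivial. A superscript $\Sigma$
means that the Euler factors above the primes of $\Sigma$ are removed.

\subsection{Valuations}

Throughout, $E$ has no complex multiplication, and $\ell\ge7$ is a prime of good
reduction with $\Gal(\Q(E[\ell])/\Q)=\GL_2(\F_\ell)$. By Serre's theorem this
excludes finitely many primes. The group $\SL_2(\F_\ell)$ is perfect, so it stays
in the Galois image over every solvable field.

We choose an isomorphism $\iota:\C\to\overline\Q_\ell$. Write $\ord$ for the
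resulting valuation of $\C$, with $\ord\ell=1$, and $\cO$ for its valuation ring.
A transcendental number can be sent by $\iota$ to any transcendental element.
Hence \emph{a complex number whose valuation is bounded below independently of
$\iota$ is algebraic, and it is integral at $\ell$ if the bound is $0$.}

By an \emph{allowed pair} $(k,\Sigma)$ we mean a solvable totally real field $k$
and a finite set $\Sigma$ of rational primes that contains the divisors of
$2N(E)\Delta_k$ and does not contain $\ell$. We write $d=[k:\Q]$ and
$$
 \delta(k,\Sigma)=\sum_{v\mid\Sigma}\ord(Nv^4-1).
$$
The notation $x\approx y$ means that $x=yz$ with $|\ord z|\le C_0\,\delta(k,\Sigma)$
for an absolute constant $C_0$. So we may ignore $\ell$-adic units and, at each
place above $\Sigma$, a bounded number of factors $Nv\pm1$ and $Nv^2+1$.

\subsection{Automorphic forms}\label{ssAut}

Let $(k,\Sigma)$ be an allowed pair and $G=\PGL_2$. The curve $E/k$ corresponds to
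a cuspidal representation $\pi_k$ of $G(\A_k)$. This follows from modularity over
$\Q$, solvable base change \cite{Lan} and solvable descent \cite[\S1]{BLGHT}.

Let $K$ be either $k$ or a CM quadratic extension of $k$. In the first case put
$\theta=1$. In the second, write $\eta$ for the character of $K/k$, and assume
that
\begin{equation}\label{eqTheta}
\begin{gathered}
 K/k\text{ is unramified outside }\Sigma\cup\{\ell\},\text{ and there is }
 \theta\in K\text{ with }\bar\theta=-\theta\\
 \text{that generates the inverse different of }K\text{ outside }\Sigma .
\end{gathered}
\end{equation}
We use the additive character $\Psi(x)=\Psi_\Q(\Tr\theta x)$ of $\A_K$, where
$\Psi_\Q$ is the standard one. Haar measures give volume $1$ to $G(\cO_w)$,
$\SL_2(\cO_w)$, $\cO_w$ and $\cO_w^\times$, and are fixed once and for all at
infinity. We write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$,
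and $\cW(a)=\cW(\diag(a,1))$ for a Whittaker function $\cW$.

For $w\mid\Sigma$ choose a large integer $j$, and let $\mathfrak c_w$ be the
conductor of $\Psi_w$. The matrices
$\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\in1+\fp_w^j$
and $b\in\fp_w^{-j}\mathfrak c_w$ form a compact group of pro-order prime to
$\ell$, on which $\Psi_w(b)$ is a character. Let $\bp$ be the product over
$w\mid\Sigma$ of the corresponding idempotents. It is self-adjoint and has
coefficients in $\cO$. On the Kirillov model at $w$, its image is the line spanned
by the characteristic function of $1+\fp_w^j$.

Let $\varphi\in\pi_K$ have Whittaker function $\prod\cW_w$, where $\cW_w(a)$ is
this characteristic function for $w\mid\Sigma$, and $\cW_w$ is spherical with
$\cW_w(1)=1$ at the other finite places. If $K=k$ we take $\varphi$ holomorphic of
weight $2$, with first Fourier coefficient $1$.

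If $K$ is CM we take $\varphi$ vector-valued of minimal type at infinity. It then
defines a harmonic $d$-form $\omega$ on the oriented $3d$-manifold
$$
 Y=G(K)\backslash G(\A_K)/\mathrm{PU}(2)^dU .
$$
Here $U$ is maximal outside $\Sigma$ and a deep principal congruence subgroup above
$\Sigma$. The relative Lie algebra cohomology of $\pi_{K,\infty}$ in degree $d$ is
one-dimensional (see \cite{Har,Hid}). Let $\varphi^{\parallel}$ be the component
of $\varphi$ that gives the restriction of $\omega$ to the diagonal torus. Let
$\varphi^\perp$ be the one that gives the restriction of $*\omega$ to the
symmetric space of $G$ over $k$.

\begin{theorem}\label{thmPeriods}
{\bf (see \cite{JL,HLR} and \cite[\S3]{Zha})}
Up to powers of $2$ and roots of unity, the following formulae hold, the last two
for $K$ a CM field:
\begin{align}
 \int_{G(K)\backslash G(\A_K)}|\varphi|^2
 &=c_1^d\,|\Delta_K|\,L^\Sigma(\Ad/K,1)
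 \prod_{w\mid\Sigma}\frac{Nw}{Nw+1}\int_{K_w^\times}|\cW_w|^2,\label{eqPet}\\
 \int_{G(k)\backslash G(\A_k)}\varphi^\perp\,\eta\circ\det
 &=c_2^d\,|\Delta_k|\,L^{P}(\Ad/k,\eta,1)
 \prod_{v\in P}\frac{Nv}{Nv+1}\int_{k_v^\times}\cW_v\,\eta_v,\label{eqAsai}\\
 \int_{K^\times\backslash\A_K^\times}\varphi^\parallel\,\chi
 &=c_3^d\,L^{P}(E/K,\chi,1)\prod_{w\mid P}\int_{K_w^\times}\cW_w\,\chi_w .
 \label{eqHecke}
\end{align}
Here $P$ is any finite set of finite places of $k$ containing those above $\Sigma$
and those where $K/k$ or $\chi$ ramifies, and $\cW_v=\prod_{w\mid v}\cW_w$. In the
last two formulae the $\cW_w$ with $w\mid P$ may be arbitrary. The $c_i$ are
non-zero constants that depend only on whether $K$ is real or CM.
\end{theorem}

The constants $c_2$ and $c_3$ come from Mellin transforms of the Bessel functions
$K_1$ and $K_0$. Changing $\theta$ translates the archimedean integrals by a real
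scalar, which affects at most their sign.

We also need the $q$-expansion principle (\cite{Rap}, \cite[\S5]{DR}). Consider
the classical Hilbert modular forms of weight $2$ and level prime to $\ell$ with
Fourier coefficients in $\cO$. They form a module that is stable under
$\GL_2(\cO_k\otimes\Z_{(\ell)})^+$. We call an adelic holomorphic form of weight
$2$ and level prime to $\ell$ \emph{integral} if all its translates by finite
adelic points with trivial $\ell$-component give classical forms in this module.
For a form on $\SL_2$, strong approximation shows that it suffices to check one
translate.

\subsection{Selmer groups and congruences}

Let $A=\Ad^0(T_\ell E)\otimes\Q_\ell/\Z_\ell$ and $W=A[\ell]$. Over an unramified
extension of $\Q_\ell$, a cohomology class of $A$ is \emph{flat} if it comes from
a finite flat self-extension of some $E[\ell^j]$. Flatness is defined in the same
way for $W$ and its unramified twists. It is compatible with $W\subset A$ and with
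unramified corestriction, and it may be tested after an unramified extension. For
an unramified $\F_\ell$-representation $V$, Fontaine--Laffaille theory gives
\begin{equation}\label{eqFL}
 \dim H^1_{\rm flat}(\Q_\ell,W\otimes V)=\dim H^0(\Q_\ell,W\otimes V)+\dim V
\end{equation}
(see \cite{Ray}, \cite[\S2]{DDT}, \cite[\S2.4]{CHT}).

Let $s(k,\Sigma)$ be the length of the group of classes in $H^1(k,A)$ that are
flat above $\ell$ and unramified outside $\Sigma\cup\{\ell\}$.

\begin{theorem}\label{thmFinite}
{\bf (Newton--Thorne \cite{NT2}; Flach \cite{Fla}, see also \cite{DFG})}
The length $s(k,\Sigma)$ is finite for every allowed pair. For fixed $\Sigma$, we
have $s(\Q,\Sigma)=0$ for all but finitely many $\ell$.
\end{theorem}

The next lemma is the easy inequality in Wiles's numerical criterion.

\begin{lemma}\label{lemCong}
Let $K$ be as in \S\ref{ssAut}. Consider finitely many cuspidal Hilbert eigenforms
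$\pi'$ over $k$, of weight $2$ and trivial central character, such that $\pi'_K$
is unramified outside $\Sigma$ and different from $\pi_K$. There is a Hecke
operator $T\in\Z_\ell[T_w:w\nmid\Sigma\ell]$ over $K$ that kills all the $\pi'_K$,
and whose eigenvalue on $\pi_K$ has valuation at most $s(k,\Sigma)$. We may also
ask that $T$ kill finitely many given Eisenstein series of weight $2$.
\end{lemma}

\begin{proof}
An idempotent of the Hecke algebra disposes of the eigensystems that are not
congruent to $\pi_K$, and these include the Eisenstein ones. For the others, after
twisting by $\eta$ if necessary, the residual representation of $\pi'$ is
$E[\ell]$.

We claim that $\pi'$ is unramified at each $v\mid\ell$. If not, then $K/k$
ramifies at $v$, and $\pi'_v\otimes\eta_v$ is unramified because the central
character is trivial. The Galois representation of a weight $2$ form that is
unramified at $v$ is flat at $v$, by \cite{Ski} and Fontaine--Laffaille theory. So
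$E[\ell]$ and $E[\ell]\otimes\eta_v$ are both flat. By \cite{Ray}, their inertial
characters are products of fundamental characters with exponents $0$ and $1$. This
is impossible, since all the exponents of $\eta_v$ equal $(\ell-1)/2$.

Thus $\pi_k$ and the $\pi'$ define points of the universal ring for deformations
of $E[\ell]$ over $k$ that are flat above $\ell$, unramified outside
$\Sigma\cup\{\ell\}$ and of cyclotomic determinant. Let $\mathbb T$ be the image
of this ring in the product of their coefficient rings. The restriction map
$H^1(k,W)\to H^1(K,W)$ is injective, so $\mathbb T$ is generated by traces of
Frobenius over $K$, that is, by the $T_w$.

Let $I$ be the kernel of the map $\mathbb T\to\Z_\ell$ given by $E$. Then $I/I^2$
has length at most $s(k,\Sigma)$ (see \cite[\S2]{DDT}). The Fitting ideal of $I$
annihilates $I$, and it maps onto the Fitting ideal of $I/I^2$ in $\Z_\ell$. Take
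for $T$ an element of it that maps to a generator.
\end{proof}

\section{Periods of elliptic curves and the adjoint $L$-value}

Over a totally real field $k$, the natural period is the Petersson norm, or
equivalently $L(\Ad/k,1)$. The aim of this section is a lower bound for its
valuation in terms of a period over $\Q$ (Theorem \ref{thmAd}).

We first show that, up to an error $s(k,\Sigma)$, this period divides both the
twisted adjoint values over $k$ and the central values over CM extensions of $k$.
The first of these facts lets us climb a solvable tower. Each step loses a Selmer
group, so we make the climb only after adjoining an auxiliary field over which the
losses are negligible compared with the degree.

\begin{proposition}\label{propAd}
There is an absolute constant $\kappa_1\in\C^\times$ with the following property.
Let $(k,\Sigma)$ be an allowed pair, and $\xi$ a totally even character of $k$ of
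finite order that is unramified above $\ell$. If $k=\Q$, assume that $\xi^2\ne1$.
Then
$$
 \ord\Bigl(\kappa_1^d\,\frac{L^\Sigma(\Ad/k,\xi,1)}{L^\Sigma(\Ad/k,1)}\Bigr)
 \ge-s(k,\Sigma)-C_0\,\delta(k,\Sigma).
$$
\end{proposition}

\begin{proof}
We use Shimura's integral for the symmetric square, as Sturm \cite{Stu} did, in
the adelic form of \cite[\S5]{GJ}. Let $P$ consist of the places above $\Sigma$
and the places where $\xi$ ramifies.

\emph{A theta series and an Eisenstein series.} Let $\vartheta$ be the theta
series of weight $\frac12$ on the metaplectic cover of $\SL_2(\A_k)$ attached to
the following Schwartz function. At $v\in P$ it is $\xi_v^{-1}$ on $\cO_v^\times$
and zero elsewhere. At the other finite places it is the characteristic function
of $\cO_v$.

Let $\mathcal E(g,s)$ be the Eisenstein series of weight $\frac32$ attached to a
section $\prod\Phi_v$ of the representation in which $\diag(a,a^{-1})$ acts on the
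left by $\gamma(a)^{-1}\xi(a)|a|^{s+1}$, where $\gamma$ is the Weil factor. For
$v\notin P$ take $\Phi_v$ spherical. For $v\in P$ take $\Phi_v$ supported on the
product of the Borel subgroup and the group of lower unipotent matrices with entry
in $\fp_v^i$, and equal to $1$ on the latter group. Here $i$ is large enough for
that group to fix both the Schwartz function and $\cW_v$. Put
$$
 \mathcal E^*=L^P(\xi^2,2)\,\mathcal E(g,\tfrac12).
$$

We recall the local Fourier coefficients of $\mathcal E$ at $s=\frac12$ (see
\cite{Shi,KY}). Let $\beta\in k^\times$, and let $\xi_\beta$ be the product of
$\xi$ and the character of $k(\sqrt{-\beta})$. At a finite $v\notin P$, the
$\beta$-th coefficient vanishes unless $\beta\in\cO_v$. In that case it equals
$$
 \frac{L_v(\xi_\beta,1)}{L_v(\xi^2,2)}
 \Bigl(\sum_{j=0}^{m}\frac{\xi(v)^{2j}}{Nv^{j}}
 -\frac{\xi_\beta(v)}{Nv}\sum_{j=0}^{m-1}\frac{\xi(v)^{2j}}{Nv^{j}}\Bigr),
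 \qquad m=m_v=\lfloor v(\beta)/2\rfloor .
$$
At a real place it is a constant times $\sqrt\beta\,e^{2\pi i\beta z}$ if
$\beta>0$. It vanishes if $\beta<0$, and so does the intertwining integral. These
zeros could only be cancelled by a simple pole of an $L$-function, which requires
$d=1$ and $\xi^2=1$. So $\mathcal E^*$ is holomorphic.

\emph{Integrality.} Translate both series by the Weyl element at the places of
$P$. The coefficients of $\vartheta$ are then finite Fourier transforms at places
prime to $\ell$, and so lie in $\cO$. The constant term of $\mathcal E^*$
vanishes. Its local coefficient at $v\in P$ is a root of unity times
$\int_{\fp_v^i}\Psi_v(-\beta x)\,dx$, which lies in $\cO$.

For totally positive $\beta$ the character $\xi_\beta$ is totally odd, and its
ramification above $\ell$ has order at most $2$. The field that it cuts out
therefore does not contain $\mu_\ell$, and so $L(\xi_\beta^{-1},0)\in\cO$ by
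\cite{DR}. By the functional equation,
$$
 \ord\bigl(\pi^{-d}\sqrt{N\beta}\,L^P(\xi_\beta,1)\bigr)
 \ge\sum_{v\mid\ell}m_v\ord Nv .
$$
This clears the denominators of the bracketed sums above $\ell$. Hence
$h=c^d\,\vartheta\,\mathcal E^*$ is an integral form of weight $2$ on $\SL_2$, for
an absolute constant $c\neq0$.

\emph{Unfolding.} The integral of $\bar\varphi\,\vartheta\,\mathcal E$ over
$\SL_2(k)\backslash\SL_2(\A_k)$ unfolds to $\sqrt{|\Delta_k|}$ times an Euler
product. At $s=\frac12$ the factors are as follows.
\begin{itemize}
\item At a real place the factor is a non-zero constant.
\item At a finite $v\notin P$ it is $L_v(\Ad,\xi,1)/L_v(\xi^2,2)$.
\item At $v\mid\Sigma$ it is the volume of $\{a\in\cO_v^\times:a^2\in1+\fp_v^j\}$
times the volume of $\Gamma_0(\fp_v^i)$. The product of these factors is
$\approx1$.
\item At the remaining $v\in P$ it is the volume of $\Gamma_0(\fp_v^i)$.
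\end{itemize}
At places of the last kind, $\Gamma_0(\fp_v^i)$ acts on $\vartheta$ and on
$\mathcal E^*$ by inverse characters. We replace $h$ by its trace to
$\SL_2(\cO_v)$, which cancels the local factor exactly.

Now push $h$ forward, by summing over the fibres, from the Hilbert modular variety
of $\SL_2$ to that of $G$, with small level above $\Sigma$. We obtain an integral
form $h'$ on $G$, of full level outside $\Sigma$. Comparing with \eqref{eqPet}, we
see that the $\pi_k$-component of $\bp h'$ is $x\varphi$, where
$$
 x\approx\kappa_1^d\,L^\Sigma(\Ad/k,\xi,1)/L^\Sigma(\Ad/k,1).
$$
Lemma \ref{lemCong} gives $T$ with $T\bp h'=T(\pi_k)x\varphi$. This form is
integral, and $\varphi$ has a Fourier coefficient equal to $1$. So
$\ord x\ge-s(k,\Sigma)$.
\end{proof}

\begin{proposition}\label{propCM}
There is an absolute constant $\kappa_2\in\C^\times$ with the following property.
Let $(k,\Sigma)$ be an allowed pair, $K/k$ a CM extension satisfying
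\eqref{eqTheta}, and $\chi$ any character of $K$ of finite order. Then
$$
 \ord\Bigl(\kappa_2^d\,
 \frac{\epsilon(\Ind\chi^{-1})\,L^\Sigma(E/K,\chi,1)}{L^\Sigma(\Ad/k,1)}\Bigr)
 \ge-s(k,\Sigma)-C_0\,\delta(k,\Sigma).
$$
\end{proposition}

\begin{proof}
The Hilbert modular variety of $k$ has codimension $d$ in $Y$. We use its class to
produce an integral multiple of $\omega$. The same cycle appears in
\cite{Hid2,TU}.

\emph{The cycle.} Let $P_0$ be the set of places $v\mid\ell$ that ramify in $K$.
For each of them choose a uniformiser $\varpi$ of $K_v$ with $\bar\varpi=-\varpi$,
and let $u\in G(\A_K)$ have components $n(\varpi^{-1})$ at these places. Define
$U'\subset G(\A_{k,f})$ as follows. Above $\Sigma$ it is a deep principal
congruence subgroup. At $v\in P_0$ it consists of the matrices
$\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\in G(\cO_v)$ with
$c\equiv a-a'\equiv0\bmod\fp_v$, a subgroup of index $Nv^2-1$. Elsewhere it is
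maximal.

Then $u^{-1}U'u\subset U$, and $\eta\circ\det$ is trivial on $U'$. The map
$g\mapsto gu$ sends the oriented manifold
$G(k)\backslash G(\A_k)/\mathrm{SO}(2)^dU'$ properly to $Y$. Weight its components
by $\eta\circ\det=\pm1$, and let $z\in H^d(Y,\Z)$ be the Poincar\'e dual of the
resulting Borel--Moore cycle.

\emph{Its component along $\omega$.} At $v\in P_0$, the Whittaker function of the
translate of $\varphi$ by $u$ is $\Psi_v(a/\varpi)\cW_v(a)$. The character
$a\mapsto\Psi_v(a/\varpi)$ of $k_v$ has conductor $\fp_v$. So only units
contribute to the local integral in \eqref{eqAsai}, which is a quadratic Gauss sum
divided by $Nv-1$. After multiplication by $Nv/(Nv+1)$ and by the index $Nv^2-1$,
it has the valuation of $Nv^{3/2}$. Moreover $L_v(\Ad,\eta,s)=1$, and
$\prod_{v\in P_0}Nv$ has the same valuation as $\Delta_K$. Therefore
$$
 \int_Yz\wedge*\bar\omega\approx\bar c_2^{\,d}\,|\Delta_K|^{3/2}L^\Sigma(\Ad/k,\eta,1),
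 \qquad
 \int_Y\omega\wedge*\bar\omega\approx c_1^d\,|\Delta_K|\,L^\Sigma(\Ad/K,1).
$$
It follows that the $\pi_K$-component of $\bp z$ is $x[\omega]$, with
\begin{equation}\label{eqx}
 x\approx(\bar c_2/c_1)^d\sqrt{|\Delta_K|}\,/\,L^\Sigma(\Ad/k,1).
\end{equation}

\emph{The other components.} Let $\mathfrak m$ be the maximal ideal of the Hecke
algebra given by $E[\ell]$. The mod $\ell$ eigensystems in the cohomology of the
Borel--Serre boundary are sums of two characters. So
$H^d_c(Y,\Z_\ell)_{\mathfrak m}=H^d(Y,\Z_\ell)_{\mathfrak m}$, and this module is
cuspidal after tensoring with $\C$ (see \cite{Har} and \cite[\S4]{NT1}).

Suppose that $z_{\mathfrak m}$ has a non-zero component in a cuspidal
representation $\Pi$. Then $\Pi$ has a non-zero $\eta$-period over $G(\A_k)$. At a
split place $v=w\bar w$ this forces $\Pi_w\cong\Pi_{\bar w}$. By strong
multiplicity one, $\Pi$ is invariant under $\Gal(K/k)$, and so $\Pi=\pi'_K$ by
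\cite{Lan}. As $\Pi$ has cohomology with trivial coefficients, $\pi'$ is
holomorphic of weight $2$. Its central character is $1$ or $\eta$ and is totally
even, so it is trivial. Lemma \ref{lemCong} now gives $T$ such that
$T(\pi_K)x[\omega]$ is the image of $T\bp z_{\mathfrak m}$. The latter is a
compactly supported class with coefficients in $\cO$, on a finite cover of $Y$.

\emph{Evaluation.} Let $u'\in G(\A_K)$ have component $n(\varpi_w^{-f})$ at each
$w\nmid\Sigma$ where $\chi$ has conductor $\fp_w^f\ne\cO_w$. Let $U''$ be the
group of unit ideles that are $1$ modulo the conductor of $\chi$ and very close to
$1$ above $\Sigma$. The map $a\mapsto\diag(a,1)u'$ on
$K^\times\backslash\A_K^\times/(S^1)^dU''$, weighted by $\chi$, is a Borel--Moore
$d$-cycle with coefficients in $\cO$. By \eqref{eqHecke}, the integral of $\omega$
over it is
$$
 \approx c_3^d\,L^\Sigma(E/K,\chi,1)\prod_{w\nmid\Sigma}g_w(\chi).
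$$
Its product with $T(\pi_K)x$ lies in $\cO$. The proposition follows from
\eqref{eqEps} and \eqref{eqx}.
\end{proof}

Let $\Sigma_0$ be the set of divisors of $2N(E)$, and put
$\Omega_0=L^{\Sigma_0}(\Ad/\Q,1)\ne0$.

\begin{corollary}\label{corConst}
The numbers $\kappa_1$ and $\kappa_2\Omega_+\Omega_-/\Omega_0$ are algebraic.
\end{corollary}

\begin{proof}
Fix $\ell$. The bounds in the two propositions are finite and independent of
$\iota$, so the numbers that they bound are algebraic. For $\kappa_1$, take $k$
real quadratic and $\xi=1$. For $\kappa_2$, take $k=\Q$, $K=\Q(i)$,
$\Sigma=\Sigma_0$, and $\chi$ the restriction of a Dirichlet character. By
\cite{Roh} we can choose $\chi$ with $L(E/K,\chi,1)\neq0$. This value is the
product of an even and an odd Dirichlet twist, and so is an algebraic multiple of
$\Omega_+\Omega_-$.
\end{proof}

We can now define $S(E)$. It is a finite set outside which $\ell$ satisfies our
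standing hypotheses together with the following conditions:
\begin{enumerate}
\item[(a)] the two numbers in Corollary \ref{corConst} are units at all places
above $\ell$;
\item[(b)] $s(\Q,\Sigma_0)=\delta(\Q,\Sigma_0)=0$;
\item[(c)] $\ell$ divides none of the negative valuations of $j(E)$;
\item[(d)] $\cL(E,\psi)$ is integral at $\ell$ for every Dirichlet character
$\psi$.
\end{enumerate}
Condition (d) holds for almost all $\ell$ because modular symbols have bounded
denominators. One applies this to the newform of $E$, and to its finitely many
twists that acquire an Euler factor at an additive prime.

For a solvable totally real Galois field $M$, we say that $\ell\notin S(E)$ is
\emph{good for $M$} if it is unramified in $M$ and divides no ramification index
of $M/\Q$. The auxiliary fields are provided by the next result, which we prove at
the end of the paper.

\begin{proposition}\label{propAux}
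Let $\ell$ be good for $M$, and let $(M,S)$ be an allowed pair. Let $M'\supset M$
be a solvable Galois extension of $\Q$ with $[M':M]$ prime to $\ell$. There is a
constant $C$ such that, for every $n\ge1$, there is a cyclic extension $B_n/\Q$ of
degree $\ell^n$ with the following properties.
\begin{enumerate}
\item The set $Q$ of primes that ramify in $B_n$ has at most $C$ elements, and is
disjoint from $S\cup\{\ell\}$. Every prime of $S$ is inert in $B_n$.
\item Every $q\in Q$ is totally ramified in $B_n$ and splits completely in $M'$.
Moreover $\ord(q-1)=n$ and $a_q(E)\not\equiv2\bmod\ell$.
\item Put $\Sigma=S\cup Q$. For every $k\subset MB_n$ we have
$s(k,\Sigma)+\delta(k,\Sigma)\le Cn$.
\end{enumerate}
\end{proposition}

The fields obtained for different $n$ are unrelated. Once $n$ is fixed, we write
$B_r$ for the subfield of $B_n$ of degree $\ell^r$. It is totally real and
linearly disjoint from $M'$.

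\begin{theorem}\label{thmAd}
In the situation of Proposition \ref{propAux}, for every $F\subset M$ and
$1\le r\le n$,
$$
 \ord L^\Sigma(\Ad/FB_r,1)\ge[FB_r:\Q]\ord\Omega_0-O(n),
$$
where the implied constant is independent of $n$ and $r$.
\end{theorem}

\begin{proof}
Choose Galois fields $\Q=M_0\subset M_1\subset\dots\subset M$ with each
$M_{i+1}/M_i$ abelian. We treat the subfields of $M_i$ by induction on $i$.

For $F=\Q$, the $L$-value is the product of the $L^\Sigma(\Ad/\Q,\psi,1)$ over the
characters $\psi$ of $B_r$, which have odd order. By (a), (b) and Proposition
\ref{propAd} for the pair $(\Q,\Sigma_0)$, we have
$$
 \ord L^{\Sigma_0}(\Ad/\Q,\psi,1)\ge\ord\Omega_0
$$
for $\psi\neq1$. This also holds trivially for $\psi=1$. Removing further Euler
factors prime to $\ell$ multiplies these values by elements of $\cO$.

Now let $F\subset M_{i+1}$, and put $H=\Gal(M_{i+1}/F)$ and $V=\Gal(M_{i+1}/M_i)$.
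The restriction of $\Ind_H^{HV}1$ to the abelian normal subgroup $V$ is a sum of
distinct characters. Grouping them into orbits writes $\Ind_H^{HV}1$ as a sum of
representations induced from characters of subgroups containing $V$. Thus
$$
 \Ind_F^\Q1=\bigoplus_j\Ind_{F_j}^\Q\xi_j,
 \qquad
 L^\Sigma(\Ad/FB_r,1)=\prod_jL^\Sigma(\Ad/F_jB_r,\xi_j,1),
$$
where $F_j\subset M_i$, and $\xi_j$ is totally even and unramified above $\ell$.
By Propositions \ref{propAd} and \ref{propAux}(3), the $j$-th factor has valuation
at least $\ord L^\Sigma(\Ad/F_jB_r,1)-O(n)$. The inductive hypothesis completes
the proof.
\end{proof}

\section{Solvable CM fields and the false Tate curve extension}

\begin{theorem}\label{thmMAIN}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication. Let $K$ be
a CM field, and suppose that the normal closure $M$ of $K^+$ is solvable. Let
$\chi$ be a character of $K$ of finite order, and $\rho=\Ind_K^\Q\chi$. Then
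$$
 \cL(E,\rho)=\frac{\epsilon(\rho^*)\,L(E/K,\chi,1)}
 {|\Omega_+(E)\Omega_-(E)|^{[K^+:\Q]}}
$$
is algebraic. It is integral at every prime $\ell\notin S(E)$ that is unramified
in $M$ and divides no ramification index of $M/\Q$.
\end{theorem}

\begin{proof}
Fix such an $\ell$, and any $\iota$. It suffices to show that
$\ord\cL(E,\rho)\ge0$, and we may assume that $L(E/K,\chi,1)\ne0$. Write $F=K^+$.

Since $\ell$ is odd and unramified in $F$, weak approximation gives $\theta\in K$
with $\bar\theta=-\theta$ that generates the inverse different above $\ell$.
Choose an allowed pair $(M,S)$ such that $K$ and $\chi$ are unramified outside
$S\cup\{\ell\}$, and $\theta$ generates the inverse different outside $S$. Let
$M'$ be the normal closure of the extension of $K$ cut out by the prime-to-$\ell$
part of $\chi$. It is solvable, and its degree over $M$ is prime to $\ell$.

Let $b$ be the constant of Lemma \ref{lemTwist} below. Take $r$ large, put
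$n=r+b+1$, and apply Proposition \ref{propAux}. By the lemma there is an $i$ with
$r<i\le n$ such that
$$
 \ord L(E/K,\chi\psi,1)\le\ord L(E/K,\chi,1)
$$
for every character $\psi$ of $B_n$ of order $\ell^i$. Fix one such character
$\psi_0$, and let $\chi'$ be the restriction of $\chi\psi_0$ to $KB_r$. The
induction of $\chi'$ to $K$ is a sum of $\ell^r$ characters $\chi\psi$, and in
each of them $\psi$ has order $\ell^i$.

These twists have trivial Euler factors above $Q$. At a place $w$ above $S$, the
reciprocal of the Euler factor is a product of at most two terms $1-y\psi(w)$,
with $y\in\cO$ independent of $r$. As $S$ is inert in $B_n$, the root of unity
$\psi(w)$ has order at least $\ell^r/[K:\Q]$. For large $r$ each such term
therefore has valuation $O(\ell^{-r})$. Also $\psi$ is unramified at $\ell$, so
twisting by it does not change the valuation of \eqref{eqEps}. Hence
\begin{equation}\label{eqUp}
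 \ord\bigl(\epsilon(\Ind\chi'^{-1})L^\Sigma(E/KB_r,\chi',1)\bigr)
 \le\ell^r\ord\bigl(\epsilon(\rho^*)L(E/K,\chi,1)\bigr)+O(1).
\end{equation}

The extension $KB_r/FB_r$ satisfies \eqref{eqTheta} with the same $\theta$. By
Propositions \ref{propCM} and \ref{propAux}(3), Theorem \ref{thmAd} and condition
(a), the left side of \eqref{eqUp} is at least
$$
 \ell^r[F:\Q]\ord(\Omega_0/\kappa_2)-O(n)
 =\ell^r[F:\Q]\ord(\Omega_+\Omega_-)-O(r).
$$
Thus $\ell^r\ord\cL(E,\rho)\ge-O(r)$. Letting $r\to\infty$ proves the theorem.
\end{proof}

\begin{corollary}\label{corAb}
With $E$, $K$ and $\ell$ as in Theorem \ref{thmMAIN}, let $F$ be any finite
abelian extension of $K$. Then
$L(E/F,1)\sqrt{|\Delta_F|}/|\Omega_+\Omega_-|^{[F:\Q]/2}$ is algebraic and
integral at $\ell$.
\end{corollary}

\begin{proof}
Up to sign, it is the product of the $\cL(E,\Ind\chi)$ over the characters of
$F/K$.
\end{proof}

\begin{corollary}\label{corFT}
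Let $E$ be an elliptic curve over $\Q$ without complex multiplication, and let
$c_E$ be the product of the primes in $S(E)$. Let $p$ be an odd prime and $m>1$ an
integer that is not a $p$-th power. For every Artin representation $\rho$ that
factors through $\QFT$, the number $\cL(E,\rho)$ is integral over
$\Z[1/c_Ep(p-1)]$. For every number field $F\subset\QFT$, of signature
$(r_1,r_2)$,
$$
 \frac{L(E/F,1)\sqrt{|\Delta_F|}}{\Omega_+(E)^{r_1+r_2}|\Omega_-(E)|^{r_2}}
 \in\Z\Bigl[\frac1{c_E\,p(p-1)}\Bigr].
$$
\end{corollary}

\begin{proof}
We may assume that $\rho$ is irreducible. If it is one-dimensional, use (d).
Otherwise it is induced from a character of some $\Q(\mu_{p^n})$ (see
\cite[\S4]{BD}), and every $\ell\nmid c_Ep(p-1)$ is good for $\Q(\mu_{p^n})^+$.
For the last assertion take $\rho=\Ind_F^\Q1$. The quotient is rational by
\cite{BD}.
\end{proof}

\subsection*{Twisting by characters of large order}

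We now prove the lemma used in Theorem \ref{thmMAIN}. It concerns Mazur--Tate
elements at tame auxiliary primes, which Kriz and Nordentoft \cite{KN} have used
over $\Q$ to obtain non-vanishing results. We keep the notation of the proof of
the theorem.

\begin{lemma}\label{lemTwist}
Suppose that $L(E/K,\chi,1)\neq0$. There is an integer $b$, independent of $n$ and
of the field $B_n$ in Proposition \ref{propAux}, with the following property. For
all but at most $b$ of the integers $1\le i\le n$, every character $\psi$ of $B_n$
of order $\ell^i$ satisfies $\ord L(E/K,\chi\psi,1)\le\ord L(E/K,\chi,1)$.
\end{lemma}

\begin{proof}
At each place above $S\cup\{\ell\}$, choose a Whittaker function whose zeta
integral against $\chi_w$ equals the local $L$-factor identically in $s$
\cite{JL}. Take spherical vectors elsewhere. This gives a cuspidal $d$-form on a
fixed manifold $Y$ of finite type, where $d=[F:\Q]$. Its integrals over integral
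Borel--Moore cycles generate a finitely generated $\Z[\chi]$-module
$\Lambda\subset\C$. The valuations of the non-zero elements of $\Lambda$ lie in a
discrete set that is bounded below.

Form the torus cycle as in Proposition \ref{propCM}. Take $U''$ small and fixed
above $S\cup\{\ell\}$, equal to $1+\fp_w$ above $Q$ and maximal elsewhere, and let
$u'$ have component $n(\varpi_w^{-1})$ above $Q$. The components of the cycle are
indexed by a ray class group, which maps onto $\Gamma=\Gal(B_n/\Q)$. The integrals
over them, weighted by $\chi$, define an element $\Theta\in\Lambda[\Gamma]$.

By \eqref{eqHecke}, $\psi(\Theta)$ is a fixed non-zero constant times
$L(E/K,\chi\psi,1)$ times local factors above $Q$. If $\psi\ne1$, these are Gauss
sums. If $\psi=1$, the factor at $w\mid q$ is $a_q(E)\chi(w)-1-\chi(w)^2$. This is
congruent to $a_q(E)-2$, because $\chi(w)$ has $\ell$-power order. In both cases
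the local factors are units.

Write $\Theta=\sum_ja_j(\gamma-1)^j$, with $\gamma$ a generator of $\Gamma$ and
$a_j\in\Lambda$. We have just seen that $\ord a_0$ is finite and independent of
$B_n$. So the Newton polygon of $\sum a_jX^j$ has at most $b$ sides of negative
slope, with $b$ independent of $B_n$. If $\psi$ has order $\ell^i$, then
$\psi(\gamma)-1$ has valuation $t=1/((\ell-1)\ell^{i-1})$. Unless $-t$ is a slope,
$$
 \ord\psi(\Theta)=\min_j(\ord a_j+jt)\le\ord a_0 .
$$
The lemma follows.
\end{proof}

\subsection*{Construction of the auxiliary fields}

It remains to prove Proposition \ref{propAux}. The primes of $Q$ will be
Taylor--Wiles primes, chosen to kill a Selmer group with the transverse condition
of Mazur and Rubin \cite{MR} above $Q$. Chebotarev's theorem does not control the
value at $q$ of a class that is ramified at $q$. We get round this by adding primes
in pairs, using a density argument of the kind introduced by Khare, Larsen and
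Ramakrishna \cite{KLR}.

Put $R=\F_\ell[\Gal(M/\Q)]$. This ring is self-injective, and we write
$\langle\,,\rangle$ for its standard inner product. Let $W^*=W(1)$ be the Cartier
dual of $W$.

Fix $n$, and put $D=M'(E[\ell],\mu_{\ell^{n+1}})$. Then
$\Gal(D/M'(\mu_{\ell^{n+1}}))=\SL_2(\F_\ell)$. So there is $\sigma\in\Gal(D/\Q)$
that fixes $M'(\mu_{\ell^n})$, moves $\mu_{\ell^{n+1}}$, and has eigenvalues $2$
and $\frac12$ on $E[\ell]$. By an \emph{admissible prime} we mean a prime
$q\notin S$, unramified in $D$, together with a prime of $D$ above it whose
arithmetic Frobenius is $\sigma$. Such a $q$ splits in $M'$, and has $\ord(q-1)=n$
and $a_q(E)\not\equiv2\bmod\ell$.

For admissible $q$ we have $H^1(\Q_q,W)=\Hom(\Q_q^\times,W^\sigma)$, with
$W^\sigma\cong\F_\ell$, and likewise for $W^*$. Evaluation at $q$ and at a unit
that is not an $\ell$-th power gives two coordinates. Collecting them over the
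places of $M$ above $q$, we obtain $R$-linear maps
$$
 f_q,\ \partial_q:\ H^1(M,W)\to R,\qquad f_q,\ \partial_q:\ H^1(M,W^*)\to R .
$$
A class is unramified above $q$ if and only if $\partial_q$ kills it. For a
suitable choice of the unit, the sum of the local Tate pairings above $q$ is
$\langle f_qc,\partial_qc^*\rangle-\langle\partial_qc,f_qc^*\rangle$.

\begin{lemma}\label{lemCheb}
Let $X\subset H^1(M,W)$ and $X^*\subset H^1(M,W^*)$ be finite $R$-submodules. Let
$T_1$ be a finite set of primes other than $\ell$, and $T_2$ a finite set of
admissible primes. As $q$ runs over the admissible primes, the following data are
independent and equidistributed:
\begin{itemize}
\item $f_q|_X\in\Hom_R(X,R)$ and $f_q|_{X^*}\in\Hom_R(X^*,R)$;
\item the $\ell$-th power residue symbols of the primes of $T_1$ modulo $q$;
\item the $\ell$-th power residue symbols of $q$ modulo the primes of $T_2$.
\end{itemize}
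\end{lemma}

\begin{proof}
The cocycles, the Kummer characters of the primes of $T_1$, and characters of
order $\ell$ with conductors in $T_2$ define a homomorphism
$$
 \Gal(\overline\Q/D)\to\Hom(X,W)\times\Hom(X^*,W^*)\times\mu_\ell^{T_1}
 \times(\Z/\ell)^{T_2}.
$$
It is equivariant for $\Gal(\overline\Q/M)$. The modules $W$, $W^*$, $\mu_\ell$
and $\Z/\ell$ are absolutely irreducible. They are pairwise non-isomorphic,
because $M$ is totally real. So the map is onto, provided that the classes of each
of the four kinds stay linearly independent over $D$.

For the first two kinds, this holds because $H^0$ and $H^1$ of $\SL_2(\F_\ell)$ on
$W$ vanish (see \cite[\S2]{DDT}). For the third, note that $M'(\mu_\ell)/M$ has
degree prime to $\ell$. The abelianisation of $\Gal(D/M'(\mu_\ell))$ is
cyclotomic, so conjugation acts trivially on it. Hence $H^0$ and $H^1$ of
$\Gal(D/M)$ on $\mu_\ell$ vanish, and $H^1(\Gal(D/\Q),\mu_\ell)=0$. For the
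fourth, the primes of $T_2$ are unramified in $D$.

An element of $\Hom_R(X,R)$ is the same thing as an $\F_\ell$-linear form on $X$.
The form corresponding to $f_q$ is evaluation at Frobenius, with values in
$W/(\sigma-1)W$, and similarly for $X^*$. The lemma now follows from Chebotarev's
theorem.
\end{proof}

Fix an admissible prime $q_1$ modulo which no prime of $S$ is an $\ell$-th power.
Call a finite set $Q\ni q_1$ of admissible primes \emph{unlinked} if
\begin{itemize}
\item any two of its members are $\ell$-th powers modulo each other, and
\item the primes of $S$ are $\ell$-th powers modulo each member other than $q_1$.
\end{itemize}
For a finite set $Q$ of admissible primes, let $H_Q\subset H^1(M,W)$ consist of
the classes that are flat above $\ell$ and unramified outside $Q\cup\{\ell\}$.
Define $H_Q^*\subset H^1(M,W^*)$ in the same way, using the annihilator of the
flat condition. By Poitou--Tate duality, the images of $H_Q$ and $H_Q^*$ in the
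local cohomology above $Q$ are exact annihilators.

\begin{lemma}\label{lemPair}
Let $Q$ be unlinked, let $q_0\in Q$, and let $\lambda:H_Q\to R$ be $R$-linear.
There are an unlinked set $Q'=Q\cup\{q',q''\}$ and an $R$-isomorphism
$h\mapsto\tilde h$ from $H_Q$ onto $\{c\in H_{Q'}:f_{q'}c=f_{q''}c=0\}$ such that
$$
 f_{q_0}\tilde h=f_{q_0}h-\lambda(h),\qquad
 f_q\tilde h=f_qh\quad(q\in Q,\ q\ne q_0).
$$
\end{lemma}

\begin{proof}
Consider the primes $q'$ for which $Q\cup\{q'\}$ is unlinked, $f_{q'}=0$ on $H_Q$,
and $f_{q'}=\partial_{q_0}$ on $H_Q^*$. There are infinitely many, by Lemma
\ref{lemCheb}. For each of them, duality provides two classes:
\begin{itemize}
\item $c'\in H_{Q\cup\{q'\}}$, with $\partial_{q'}c'=f_{q_0}c'=1$ and all other
coordinates above $Q$ zero;
\item $c'^*\in H^*_{Q\cup\{q'\}}$, with $\partial_{q'}c'^*=1$ and all coordinates
above $Q$ zero.
\end{itemize}
Put $\alpha=f_{q'}c'$.

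Consider next the primes $q''$ for which $Q\cup\{q''\}$ is unlinked,
$f_{q''}=\lambda$ on $H_Q$, and $f_{q''}=0$ on $H_Q^*$. They form a set
$\mathcal P$ of positive density. For each of them there is
$c''\in H_{Q\cup\{q''\}}$ with $\partial_{q''}c''=1$ and all coordinates above $Q$
zero. Since $R$ is finite, $f_{q''}c''$ takes a constant value $\beta$ on a subset
$\mathcal P_\beta$ of positive upper density.

Say that $q''\in\mathcal P$ \emph{matches} $q'$ if the two primes are $\ell$-th
powers modulo each other and
$$
 f_{q''}c'=1+\alpha\beta,\qquad f_{q''}c'^*=1 .
$$
Take $j$ different primes $q'$. The corresponding classes $c'$ freely generate an
$R$-module that meets $H_Q$ trivially, and similarly for the $c'^*$ and $H_Q^*$.
By Lemma \ref{lemCheb}, the proportion of $\mathcal P$ that matches none of these
$q'$ is $(1-\ell^{-2}|R|^{-2})^j$. For large $j$, some $q''\in\mathcal P_\beta$
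must therefore match some $q'$. Fix such a pair.

The reciprocity law for $xc''$ and $c'^*$ reads
$\langle xf_{q'}c'',1\rangle=\langle x,1\rangle$ for all $x\in R$. So
$f_{q'}c''=1$. Every element of $H_{Q'}$ is uniquely of the form $c=h+xc'+yc''$,
with $h\in H_Q$ and $x,y\in R$, and
$$
 f_{q'}c=x\alpha+y,\qquad f_{q''}c=\lambda(h)+x(1+\alpha\beta)+y\beta .
$$
Both vanish exactly when $x=-\lambda(h)$ and $y=-x\alpha$. This defines $\tilde h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propAux}]
In this proof, ``bounded'' means bounded independently of $n$.

\emph{Step 1: the set $Q$.} By Lemma \ref{lemCheb} there is an unlinked set $Q_0$,
with at most $1+\dim H^*_\emptyset$ elements, such that $(f_q)_{q\in Q_0}$ is
injective on $H^*_\emptyset$.

Let $V$ be a simple $R$-module. Since $W$ has no invariants over $M$, restriction
identifies $\Hom_R(V,H_{Q_0})$ with a subgroup of $H^1(\Q,W\otimes V^\vee)$. As
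$\ell$ is good for $M$, this subgroup consists of the classes that are flat at
$\ell$ and unramified outside $Q_0\cup\{\ell\}$. Its dual Selmer group is zero,
because over $M$ its elements give classes of $H^*_\emptyset$ that vanish above
$Q_0$.

Apply the Greenberg--Wiles formula (see \cite[\S2]{DDT}). The place $\ell$
contributes $\dim V$ by \eqref{eqFL}, and the real place contributes $-\dim V$.
Each $q\in Q_0$ contributes $\dim V$, and all other terms are zero. So
$$
 \dim\Hom_R(V,H_{Q_0})=|Q_0|\dim V=\dim\Hom_R(V,R^{Q_0}).
$$
Thus $H_{Q_0}$ and $R^{Q_0}$ have isomorphic socles. Since $R$ is self-injective,
there is an injection $(f'_q)_{q\in Q_0}:H_{Q_0}\to R^{Q_0}$.

Apply Lemma \ref{lemPair} once for each $q_0\in Q_0$. Each time, take for
$\lambda$ an extension of $f_{q_0}-f'_{q_0}$ from the current copy of $H_{Q_0}$ to
the current module $H_Q$. We end with an unlinked set $Q$ of $3|Q_0|$ primes such
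that
\begin{equation}\label{eqTrans}
 (f_q)_{q\in Q}:H_Q\to R^Q\quad\text{is injective.}
\end{equation}

\emph{Step 2: the field.} Let $\psi:\prod_{q\in Q}(\Z/q)^\times\to\Z/\ell^n$ be
surjective on each factor, and let $B_n$ be the corresponding field. Parts (1) and
(2) hold because $Q$ is unlinked and consists of admissible primes. The number of
places of $MB_n$ above $\Sigma$ is therefore bounded, and $\delta(k,\Sigma)=O(n)$
for $k\subset MB_n$.

Let $\bar\psi$ be the reduction of $\psi$ modulo $\ell$. Its local component at
$q\in Q$ is ramified, and it kills $q$ because $Q$ is unlinked. The cup product on
$H^1(\Q_q,\F_\ell)$ is alternating and non-degenerate. So if $c\cup\bar\psi=0$,
then $f_qc=0$ for all $q\in Q$. By \eqref{eqTrans},
\begin{equation}\label{eqCup}
 c\cup\bar\psi\neq0\quad\text{for every non-zero }c\in H_Q .
\end{equation}

\emph{Step 3: the Selmer group.} Write $\cS(k)$ for the group of classes in
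$H^1(k,A)$ that are flat above $\ell$ and unramified outside $Q\cup\{\ell\}$. By
(c), and because $\ell$ is good for $M$, the inertia invariants of $A$ at the
places of $M$ prime to $\ell$ are divisible. Hence $\cS(M)[\ell]=H_Q$, which has
bounded dimension.

Relaxing the condition at a place $w$ above $q\in Q$ increases the length by at
most that of $H^0(M_w,A(-1))$, which is $n$. So Theorem \ref{thmFinite} gives
$\length\cS(M)=O(n)$.

Let $\gamma$ generate $\Gamma=\Gal(MB_n/M)$. Since $A$ has no invariants over
$MB_n$, and $MB_n/M$ is unramified outside $Q$, we have
$\cS(MB_n)^\Gamma=\cS(M)$. We claim that $\Gamma$ acts trivially on
$\cS(MB_n)[\ell]$. Otherwise, as $\gamma-1$ is nilpotent on it, there is an
element $x$ for which $(\gamma-1)x$ is the restriction of a non-zero $c\in H_Q$.
Put $J=\F_\ell[\Gamma]/(\gamma-1)^2$. Then $x$ defines an element of
$$
 \Hom_\Gamma(J,H^1(MB_n,W))=H^1(M,\Hom(J,W))
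$$
that lifts $c$ along the sequence $0\to W\to\Hom(J,W)\to W\to0$. The connecting
map of this sequence is a non-zero multiple of cup product with $\bar\psi$. This
contradicts \eqref{eqCup}, and proves the claim.

Let $X$ be the Pontryagin dual of $\cS(MB_n)$. By the claim, $X$ has a bounded
number of generators over $\Z_\ell$, and $\gamma$ acts on them by a matrix
congruent to $1$ modulo $\ell$. As $\ell$ is odd, $\sum_{i<\ell^n}\gamma^i$ acts as
$\ell^n$ times an automorphism of $X$. Since $\gamma^{\ell^n}=1$, it follows that
$\ell^n$ kills $(\gamma-1)X$. Therefore
$$
 \length X=\length(\gamma-1)X+\length\cS(M)=O(n).
$$

Finally we relax the conditions above $S$. There is a bounded number of such
places $w$ of $MB_n$. Each of them adds at most the length of the Frobenius
invariants of $H^1(I_w,A)=A_{I_w}(-1)$. This is a divisible group that does not
depend on $n$. The Frobenius of $M$ acts on it with eigenvalues of weight $2$ or
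$4$, which are not roots of unity. The Frobenius of $MB_n$ is its $\ell^j$-th
power for some $j\le n$, so the invariants have length $O(n)$.

Hence $s(MB_n,\Sigma)=O(n)$. For $k\subset MB_n$ the restriction map is injective,
so $s(k,\Sigma)\le s(MB_n,\Sigma)$. This proves (3).
\end{proof}

\end{document}
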